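# Julia Sets of Positive Area for Meromorphic Maps with Two Asymptotic Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the area of Julia sets in the family of meromorphic functions with two finite asymptotic values, no critical points and an attracting fixed point. In every slice of this family we find a dense set of parameters on the boundary of the shift locus whose Julia sets are nowhere dense and have positive area. The area comes neither from escaping points nor from a polynomial-like restriction. It is produced by a random walk in an asymptotic tract, whose drift we compute from the Fatou coordinate of $e^z-1$. Because the family is universal, the same phenomenon occurs in a large class of meromorphic families.

## 1. Introduction

The Julia set of a meromorphic function is either the whole sphere or nowhere dense. Whether it can have positive area in the second case is one of the oldest questions in complex dynamics, and two ways of producing area are well known. The first uses a critical point. Buff and Chéritat [BC] found quadratic Julia sets of positive area (see also [AL, QQ]), and polynomial-like restrictions carry these examples into other families [McM2]. The second uses escaping points, as in McMullen's theorem on the sine family [McM1]. In this paper we show that there is a third: a single recurrent asymptotic value.

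We work with the functions
$$f_\lambda(z)=\frac{e^z-e^{-z}}{e^z/\lambda-e^{-z}/\mu},\qquad \frac1\lambda-\frac1\mu=\frac2\rho,\qquad \lambda\in\mathbb C\setminus\{0,\rho/2\},$$
where $\rho\in\mathbb D^*$ is fixed. Their singular values are the asymptotic values $\lambda$ and $\mu$, and the origin is an attracting fixed point, so their Julia sets are nowhere dense. Chen, Jiang and Keen [CJK] divided this slice into the shift locus $\mathcal S$, where the origin attracts both asymptotic values, and two analogues of the Mandelbrot set. They proved that the *virtual cycle parameters*, where an asymptotic value is a prepole, lie on $\partial\mathcal S$ and are dense in it. They also asked whether the Julia set has positive area at these parameters or at the Misiurewicz parameters.

At those parameters the area is zero, by a standard argument (Proposition 2.2). Moreover, neither of the known constructions applies anywhere in the family: there are no critical points, and the escaping set has dimension $1/2$ [Cui]. Our main result is that positive area occurs nevertheless.

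**Theorem (Main Area Theorem).** *For each $\rho\in\mathbb D^*$, every neighborhood of a parameter in $\partial\mathcal S$ contains a Cantor set of parameters $\lambda\in\partial \mathcal S$ for which the Julia set of $f_\lambda$ is nowhere dense and has positive area. For these parameters the Julia set has asymptotic density one in the tract of the free asymptotic value.*

Astorg, Benini and Fagella [ABF] recently showed that this family plays the same role for asymptotic values that the quadratic family plays for critical values. Combining their work with ours gives the following.

**Theorem (Universality Theorem).** *Let $\{f_t\}_{t\in\mathbb D}$ be a natural family of meromorphic maps. Suppose that $f_0$ has an active isolated asymptotic value whose orbit does not persistently contain a critical point, that some tract over this value is a quasidisk, and that $f_0$ has a simple pole which is not a singular value. Then $0$ is a limit of parameters in the activity locus whose Julia sets have positive area.*

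The proof treats the real parts of the successive returns of an orbit to the tract as a random walk. This idea comes from the work of Bruin, Keller, Nowicki and van Strien on wild attractors [BKNS], and van Strien and Nowicki proposed it for polynomials of high degree [SN]. The closest earlier work is that of Levin and Świątek on Feigenbaum maps whose critical order tends to infinity. They showed that a Fatou coordinate governs the limit [LS1], and they studied the drift of the walk [LS3]. In their setting, however, the areas tend to zero [LS2].

An asymptotic value presents two difficulties. The mean value property makes the walk unbiased to first order, and an orbit that comes close to a pole is thrown into the basin of the origin about half of the time. What is new here is a choice of combinatorics that controls both. The large jumps of our walk are given by the imaginary part of the Fatou coordinate of $e^z-1$, and its drift is an explicit integral whose sign we can determine.

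The paper has two parts. Part 1 contains the basic facts and the study of the model map $e^z-1$. In Part 2 we construct the parameters, analyze the walk and prove the theorems.

# Part 1. Background

## 2. Basic facts

We refer to [Ber] for meromorphic dynamics; recall that the Julia set $J(f)$ is the closure of the prepoles. We write $D(a,r)$ for a disk, $\mathcal C=\mathbb C/2\pi i\mathbb Z$ for the cylinder, and $\equiv$ for equality modulo $2\pi i$. The letters $C,c$ denote positive constants that may change from line to line.

A univalent map $B$ on $D(0,R)$ is *normalized* if $B(0)=0$ and $B'(0)=1$. By Koebe's theorem, on $D(0,R/2)$ we then have $|B'|\asymp1$ and
$$B'(y)=1+O(|y|/R),\qquad |B''/B'|\le C/R,\qquad |1/B(y)-1/y|\le C/R. \tag{2.1}$$

In the coordinate $\zeta=2z$, our functions have the form
$$f_t(\zeta)=A_t(e^{-\zeta}),$$
where $A_t$ is a Möbius transformation that depends holomorphically on a parameter $t$, and $v_t=A_t(0)$ and $A_t(\infty)$ are finite. These maps have period $2\pi i$, simple poles and no critical points. We will prove the following local statement for any such family.

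**Theorem 2.1.** *Suppose that $f_0^k(v_0)=\infty$ for some $k\ge1$, and that this relation does not persist for all $t$ near $0$. Then every neighborhood of $0$ contains a Cantor set of parameters $t$ with the following properties. Each is a limit of virtual cycle parameters, and the proportion of $\{0<\operatorname{Re}\zeta<x\}\subset\mathcal C$ covered by $J(f_t)$ tends to $1$ as $x\to\infty$.*

For contrast, we first answer the question of [CJK] as it was posed.

**Proposition 2.2.** *If an asymptotic value of $f_\lambda$ is a prepole or lands on a repelling cycle, then $J(f_\lambda)$ has zero area.*

*Proof.* The other asymptotic value is attracted to the origin, so a half plane lies in the basin. The postsingular set is bounded in $\mathbb C$ and meets $J$ in a finite set.

Let $z\in J$ be neither a prepole nor preperiodic. Its orbit cannot converge to a repelling cycle. Hence a subsequence $z_k$ tends either to a point of $J$ outside the postsingular set or to $\infty$. In the first case take a fixed small disk about the limit. In the second take the annulus $|z_k|/2<|w|<2|z_k|$, suitably slit. In both cases the domain avoids the postsingular set and contains a disk of comparable size in the basin.

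Pull the domain back along the orbit. By Koebe's theorem we obtain disks in the basin whose radii are comparable to their distances from $z$. The radii tend to zero because prepoles accumulate at $z$. Thus $z$ is not a density point of $J$. ∎

## 3. The model map

### 3.1. The Fatou coordinate

Let $E(z)=e^z-1$ and $\mathcal C^-=\{\operatorname{Re}z<0\}$. The half plane $\mathcal C^-$ is mapped into $D(-1,1)$ and lies in the parabolic basin of $0$. The Julia set of $E$ has zero area [EL, Theorem 8], so almost every orbit enters $\mathcal C^-$.

In the coordinate $W=-2/z$, the map $E$ becomes $T(W)=1+\coth(1/W)$. For $|W|\ge3/4$ we have
$$|T(W)-W-1|\le\tfrac34-\cot\tfrac43<0.51,\qquad \log T'(W)=O(W^{-2}),\qquad T''(W)=O(W^{-3}). \tag{3.1}$$
Hence on $\Pi=\{\operatorname{Re}W\ge3/4\}$ the maps $\phi_k=T^k-T^k(2)$ converge to a map $\phi$. It satisfies $\phi\circ T=\phi+1$ and $|\phi'|\asymp1$, and $\phi'(W)\to1$ as $W\to\infty$.

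On $\mathcal C^-$ put
$$\Phi_k(z)=\phi_k(-2/E(z)),\qquad \Phi(z)=\phi(-2/E(z)).$$
Extend $\Phi$ to the whole basin by $\Phi\circ E=\Phi+1$, and let $\Psi=\operatorname{Im}\Phi$. Then $\Psi\circ E=\Psi$ and $\Psi(\bar z)=-\Psi(z)$. Also $\Psi\ge0$ on $\{\operatorname{Re}z<0,\ 0<\operatorname{Im}z<\pi\}$, because $E$ maps this set into itself. On $\mathcal C^-$ we have
$$|\Phi(z)|\le C\omega(z),\quad\text{where }\ \omega(z)=\frac{|e^z|}{|e^z-1|},\qquad\text{and}\qquad \Phi(z)\sim-\frac2z\ \text{ as } z\to0. \tag{3.2}$$

### 3.2. Runs

Let $\epsilon\ge0$ be small and $\ell\le\infty$ large. An *$\epsilon$-perturbation* of $E$ is a map $\sigma(e^z-1)$, where $\sigma$ is holomorphic on $D(0,2\ell)$, $\sigma(0)=0$ and $|\sigma'-1|\le\epsilon$.

Given such maps $E_1,\dots,E_r$, a *run of length $r$* is a sequence $z_0,\dots,z_r$ in the strip $|\operatorname{Im}z|\le\pi$ such that
$$0\le\operatorname{Re}z_{j-1}\le\log\ell,\qquad z_j=E_j(z_{j-1})\qquad(1\le j\le r).$$
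Outside a null set, the last point of a run determines the first.

Put $g(z)=\log(1+z)$ and, for $x\ge0$,
$$\gamma_r(x)=\frac{2(2+x)}{(2+rx)(2+(r+1)x)}.$$
This function decreases in $x$, is at most $1$, and satisfies
$$\gamma_r(1)=\frac6{(r+2)(r+3)},\qquad\sum_{r\ge0}\gamma_r(1)=3,\qquad\int_0^\infty\gamma_r^2\,dx\le\frac2r. \tag{3.3}$$

**Lemma 3.1.** *Suppose $r^2\epsilon\le1$. For a run of length $r$:*

(a) *$|z_0|\le C|z_r|$ and $|dz_0/dz_r|\le C$;*

(b) *if $\operatorname{Re}z_r\ge0$, then $|dz_0/dz_r|\le e^{Cr^2\epsilon}\gamma_r(\operatorname{Re}z_r)$;*

(c) *if $|z_r|\ge4$, then $|dz_0/dz_r|\le C\gamma_r(1)$.*

*Proof.* Write $x_j=\operatorname{Re}z_j$. We have $z_{j-1}=g(y)$, where $|y-z_j|\le2\epsilon|z_j|$ and $|1+y|\ge1$. Hence $|z_{j-1}|\le C|z_j|$. If $x_j\ge0$, then $|g(z_j)|\le|z_j|\le x_j+\pi$, and so
$$|z_{j-1}|\le(1+C\epsilon)|z_j|,\qquad x_{j-1}\ge g(x_j)-C\epsilon.$$
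Since $|E_j'(z_{j-1})|\ge(1-\epsilon)e^{x_{j-1}}\ge1-\epsilon$, this gives (a).

If $x=x_r\ge0$, it also gives $x_{r-j}\ge g^j(x)-Cj\epsilon$, and therefore
$$|dz_0/dz_r|\le e^{Cr^2\epsilon}\prod_{j=0}^{r-1}\frac1{1+g^j(x)}.$$
From $g(x)\ge2x/(2+x)$ we get $g^j(x)\ge2x/(2+jx)$. With this bound the product telescopes to $\gamma_r(x)$, which proves (b).

If $|z_r|\ge4$, then $x_{r-1}\ge1$, and (c) follows from (b). ∎

We will also use the inequality
$$\sum_{m\ne0}(y+2\pi m)^{-2}\le\tfrac14\qquad(|y|\le\pi). \tag{3.4}$$

**Lemma 3.2.** *The function $\Psi$ is integrable on $\mathcal C$.*

*Proof.* Divide each orbit of $E$, up to its first point $z_*$ in $\mathcal C^-$, into runs. A new run starts whenever $|\operatorname{Im}E(z)|>\pi$. Push area forward to the first point of the $j$-th run, and let $\alpha_j$ be the supremum of the resulting density, so that $\alpha_0=1$.

If a run is followed by another, its last point has real part at least $1$. By Lemma 3.1(b) and (3.3), the density of such last points is at most $3\alpha_j$. Since $|E'|\ge|\operatorname{Im}E|$, inequality (3.4) gives $\alpha_{j+1}\le\frac34\alpha_j$.

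By Lemma 3.1(c), the distribution of $z_*$ has bounded density on $|z_*|\ge4$. By Lemma 3.1(a), the set where $|z_*|\le r$ has area at most $Cr^2$. Hence $\omega(z_*)$ is integrable, and $|\Psi|\le C\omega(z_*)$. ∎

### 3.3. The drift integral

The next proposition is the source of the area.

**Proposition 3.3.** *Let $u=\log(1-\eta+2\pi i)$, so that $E(u)\equiv-\eta$. If $\eta>0$ is small enough, the integral*
$$b=-\int_{\mathcal C}\Psi(u+e^z)\,dA(z)$$
*converges absolutely and is positive.*

*Proof.* We have $-b=\int_{\mathbb C}\Psi(u+y)|y|^{-2}\,dA(y)$. Put $s=e^u$ and $\xi=s(e^y-1)$. Then $\Psi(u+y)=\Psi(\xi-\eta)$, which is smooth near $y=0$ and vanishes there.

Let $U$ be the neighborhood of $y=0$ that is mapped conformally onto $|\xi-\eta|<1$. By Lemma 3.2 and periodicity, the complement of $U$ contributes $O(1)$, uniformly in $\eta$. On $U$,
$$\frac{dA(y)}{|y|^2}=\bigl(1-\operatorname{Re}(\xi/s)+O(|\xi|^2)\bigr)\frac{dA(\xi)}{|\xi|^2}.$$
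The terms that are even in $\operatorname{Im}\xi$ integrate to zero against the odd function $\Psi$. Setting $z=\xi-\eta$, we obtain
$$b=-\operatorname{Im}(1/s)\,I+O(1),\qquad I=\int_{|z|<1}\frac{\Psi(z)\operatorname{Im}z}{|z+\eta|^2}\,dA.$$
Since $-\operatorname{Im}(1/s)\to2\pi/(1+4\pi^2)$, it suffices to show that $I\to+\infty$ as $\eta\to0$. By symmetry we consider only $\operatorname{Im}z>0$.

For $\operatorname{Re}z<0$ the integrand is nonnegative. By (3.2) it is at least $c/|z|^2$ where $|\arg z-3\pi/4|<\pi/8$ and $\eta<|z|<c$. This part of $I$ therefore tends to $+\infty$.

For $\operatorname{Re}z\ge0$, consider the first run of the orbit of $z$. It stays in the upper half plane, so if it ends in $\mathcal C^-$, then $\Psi(z)\ge0$. Otherwise, outside a null set, $z=g^r(z_r)$ with $\operatorname{Re}z_r\ge1$ and $0<\operatorname{Im}z_r\le\pi$. Applying Lemma 3.1(b) along the vertical segment from $z_r$ to the real axis gives $\operatorname{Im}z\le\pi\gamma_r(1)$. Also $|z|\ge g^r(1)\ge2/(r+2)$. Hence
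$$\operatorname{Im}z\le5|z|^2\le5|z+\eta|^2,$$
and these points contribute at least $-5\|\Psi\|_{L^1}$. ∎

From now on we fix $\eta\le1/2$ and $u$ so that $b>0$.

# Part 2. Julia Sets of Positive Area

We call $\operatorname{Re}\zeta$ the *depth* of $\zeta$. The proof of Theorem 2.1 has three stages.

1. We construct prepoles $\Lambda_n$ of increasing depth, such that an iterate of $f$ carries a neighborhood of $\Lambda_n$ to one of $\Lambda_{n-1}$ by a map close to $E$. A later iterate is then close to $iS_n\Phi$ plus a constant, where $S_n$ is large. It changes the depth by about $-S_n\Psi$.
2. We make the orbit of $v$ spend a long time near a repelling point at position $u$ relative to $\Lambda_n$. This spreads the points of intermediate depth around $u$ with density $|y|^{-2}$, so their mean change of depth is a positive multiple of $b$.
3. We show that this drift outweighs the probability of every event we do not control.

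We use the scales
$$S_n=e^{(\log n)^2},\qquad M_n=n^{-3/4}S_n,\qquad\Gamma_n^*=iS_n+M_n,\qquad n\ge n_0,$$
where $n_0$ is large and $t$ is close to $0$. Constants may depend on the family and on $\eta$, but not on $n_0$, $n$ or $t$. A term $o(1)$ is bounded by a function of $n$ that tends to zero.

## 4. Choosing the parameter

### 4.1. Towers

**Definition.** A *tower of height $n$* for $f$ consists of points $\Lambda_{n_0-1},\dots,\Lambda_n$, integers $1=k_{n_0-1}<\dots<k_n$, and univalent maps $\sigma_m$ on $D(0,S_m^{1/2})$ with $\sigma_m(0)=0$, for $n_0\le m\le n$, satisfying two conditions.

(T1) The point $\Lambda_{n_0-1}$ is a pole. With $E_m(z)=\sigma_m(e^z-1)$,
$$f^{k_m-k_{m-1}}(\Lambda_m-z)\equiv\Lambda_{m-1}-E_m(z)\qquad\text{for } |e^z-1|<S_m^{1/2}.$$

(T2) Put $G_m(z)=f^{k_m}(\Lambda_m-z)$, and let $-2\Gamma_m$ be its residue at $z=0$. Then $|\Gamma_m-\Gamma_m^*|\le S_m^{1/2}$ for $m\ge n_0$.

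Thus each $\Lambda_m$ is a prepole, $G_m=G_{m-1}\circ E_m$, and $\beta_m:=\sigma_m'(0)=\Gamma_{m-1}/\Gamma_m$. The moduli $|\Gamma_m|$ increase with $m$, and $\beta_m=1+O(\log m/m)$ for $m>n_0$.

Put $W_m(z)=-2\beta_m/E_m(z)$. By (2.1),
$$W_m(z)=-\frac2{e^z-1}+e_m(e^z),$$
where $e_m$ is holomorphic and $O(S_m^{-1/2})$ on $D(0,20)$. In particular $\operatorname{Re}W_m\ge0.9$ when $\operatorname{Re}z\le0$.

**Lemma 4.1.** *For $\operatorname{Re}z\le0$ and $z\not\equiv0$ we have $G_n=H_n\circ W_n$, where $H_n$ is holomorphic on $\Pi$ and $|H_n'|\asymp S_n$. On bounded subsets of $\Pi$,*
$$H_n'=\Gamma_n\bigl(\phi_{n-n_0}'+O(n^{-0.9})\bigr).$$

*Proof.* Put $T_m(Y)=W_m(-2/Y)$. For $|Y|\ge3/4$,
$$T_m=T+O(S_m^{-1/2}),\qquad T_m'=T'+O(S_m^{-1/2}Y^{-2}).$$
The relation $G_m=G_{m-1}\circ E_m$ leads us to define
$$H_{n_0}(W)=f(\Lambda_{n_0-1}+2\beta_{n_0}/W),\qquad H_m(W)=H_{m-1}\bigl(T_{m-1}(W/\beta_m)\bigr).$$
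Since $|\beta_{n_0}|\asymp1/S_{n_0}$, we have $H_{n_0}'(W)=\Gamma_{n_0}(1+O(S_{n_0}^{-2}W^{-2}))$.

Given $W\in\Pi$, put $X_n=\Gamma_nW$. For $m=n-1,\dots,n_0$ put $Y_m=X_{m+1}/\Gamma_m$ and $X_m=\Gamma_mT_m(Y_m)$. If $|Y_m|\ge3/4$, then (3.1) shows that $(X_m-X_{m+1})/\Gamma_m\in D(1,0.6)$. All the $\Gamma_m$ have nearly the same argument, so
$$\operatorname{Re}(X_m/\Gamma_n)\ge\operatorname{Re}(X_{m+1}/\Gamma_n)+\tfrac13|\Gamma_m/\Gamma_n|.$$
By induction, $|Y_m|\ge\frac34+\frac13(n-m-1)$. Hence $H_n$ is defined on $\Pi$, and
$$\frac{H_n'(W)}{\Gamma_n}=\frac{H_{n_0}'(X_{n_0}/\Gamma_{n_0})}{\Gamma_{n_0}}\prod_{m=n_0}^{n-1}T_m'(Y_m)$$
has modulus comparable to $1$.

For bounded $W$, compare this with $\phi'_{n-n_0}(W)=\prod T'(\tilde Y_m)$, where $\tilde Y_m=T^{n-1-m}(W)$. The first quotient on the right is $1+O(n^{-0.9})$. So is the contribution to either product of the factors with $k=n-m>n^{0.9}$.

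For $k\le n^{0.9}$, put $\epsilon=\log n/n$ and $d_k=|Y_m-\tilde Y_m|$. Since $Y_{m-1}=T_m(Y_m)/\beta_m$, induction gives
$$d_{k+1}\le(1+C/k^2)d_k+C\epsilon k,\qquad d_k\le C\epsilon k^2=o(k).$$
Therefore $|T_m'(Y_m)-T'(\tilde Y_m)|\le C\epsilon/k$, and these errors add up to $O(\epsilon\log n)$. ∎

Let $w_n=f^{k_n-1}(v)$. This is the limit of $G_n(z)$ as $\operatorname{Re}z\to-\infty$. Lemma 4.1 and Cauchy's estimate show that on $\mathcal C^-$,
$$|G_n-w_n|\le CS_n\omega(z),\qquad|G_n'|\asymp\frac{S_n|e^z|}{|e^z-1|^2},\qquad\Bigl|\frac{G_n''}{G_n'}\Bigr|\le C\bigl(1+|\operatorname{Re}z|^{-2}\bigr). \tag{4.1}$$
On each half plane $\operatorname{Re}z\le-c$ we also have
$$G_n-w_n=\Gamma_n\bigl(\Phi_{n-n_0}+O(n^{-0.9})\bigr). \tag{4.2}$$
Since $w_{m+1}=G_m(\sigma_{m+1}(-1))$, it follows that $|w_n|\le CnS_n$.

Set $u_{n_0}=-\eta$ and $\Theta_{n_0}=\Phi_0$. For $n>n_0$, set $u_n=u$ and
$$\Theta_n=\Phi_{n-n_0-1}\circ E-\Phi_{n-n_0-1}(-1).$$
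There is $r_*>0$ such that the $\Theta_n$ lie in a compact family of univalent functions on $D(u_n,4r_*)$. By (4.2) and $G_n=G_{n-1}\circ E_n$, on this disk
$$G_n=w_n+iS_n(\Theta_n+o(1)). \tag{4.3}$$
Note that $\Theta_n(u_n)$ is real, and that $\Theta_n\to\Phi$ as $n\to\infty$.

### 4.2. Existence of towers

Write $L_n=\operatorname{Re}\Lambda_n$.

**Proposition 4.2.** *If $n_0$ is large, there are Jordan domains $\Omega_{n_0}\Supset\Omega_{n_0+1}\Supset\cdots$, as close to $0$ as we like, with the following properties.*

(a) *For $t\in\Omega_n$, the map $f_t$ has a tower of height $n$. It is holomorphic in $t$ and extends the previous tower.*

(b) *A function $\kappa_n\equiv\Lambda_n-w_n$ maps $\Omega_n$ conformally onto $D(u_n,r_*)$.*

(c) *For $t\in\Omega_{n+1}$ there are an integer $N_n\asymp M_n/\log S_n$ and, for $0\le j\le N_n$, points $\Lambda_{n,j}$, $a_{n,j}$ and normalized univalent maps $B_{n,j}$ on $D(0,cS_n)$ such that*
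$$f^{(j+1)k_n}(\Lambda_{n,j}-z)\equiv\Lambda_n-a_{n,j}-B_{n,j}(e^z)\qquad\text{for }|e^z|<cS_n. \tag{4.4}$$
*Here $a_{n,j}=u_n+o(1)$ for $j<N_n$, while $a_{n,N_n}=-1+o(1)$ and $\Lambda_{n,N_n}\equiv\Lambda_{n+1}+o(1)$. Along the sequence $\Lambda_n,\Lambda_{n,0},\dots,\Lambda_{n,N_n}$, the depth increases by $\log S_n+O(1)$ at each step.*

*Proof.* We begin with the inductive step, using $\kappa=\kappa_n$ as the parameter and writing $S=S_n$. As in [McM2], we perturb a parameter for which the singular orbit lands on a repelling point.

*Step 1: a repelling point.* Let $m$ be the integer nearest to $S\Theta_n(u_n)/2\pi$, and put
$$P(z)=\kappa+w_n-G_n(z)+2\pi im.$$
Then $f^{k_n}(\Lambda_n-z)\equiv\Lambda_n-P(z)$. By (4.3),
$$P/S=-i\bigl(\Theta_n-\Theta_n(u_n)\bigr)+o(1).$$
Hence $P$ has an inverse branch $D(0,cS)\to D(u_n,r_*)$. This branch has a fixed point $q=u_n+o(1)$, and $\nu=P'(q)$ satisfies $|\nu|\asymp S$.

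The Koenigs coordinate $\chi$ of the branch, with $\chi(q)=0$ and $\chi'(q)=1$, is univalent on $D(0,cS)$. Its inverse is univalent on a disk $D(0,c'S)$, and $P(\chi^{-1}(y))=\chi^{-1}(\nu y)$ for $|\nu y|<c'S$. All these objects are holomorphic in $\kappa$.

*Step 2: formula (4.4).* Put
$$h(y)=\chi\bigl(\kappa+w_n-G_n(\log y)\bigr).$$
By (4.2), $h$ is univalent on a disk of fixed radius about $0$. We have $h(0)=y_0:=\chi(\kappa)$, and $d=h'(0)$ satisfies $|d|\asymp S$. If $e^z$ lies in this disk and $|\nu^jh(e^z)|<c'S$, then
$$f^{(j+1)k_n}(\Lambda_n-z)\equiv\Lambda_n-\chi^{-1}\bigl(\nu^jh(e^z)\bigr).$$
Suppose that $|\nu^Ny_0|\le10$. Then (4.4) holds for $0\le j\le N$ with
$$a_{n,j}=\chi^{-1}(\nu^jy_0),\qquad\Lambda_{n,j}=\Lambda_n+\log\bigl(\nu^jd\,(\chi^{-1})'(\nu^jy_0)\bigr).$$
For $j<N$ we have $a_{n,j}=q+O(1/S)$, and the depths increase as stated.

*Step 3: the choice of $N$.* We have $y_0=\kappa-u_n+o(1)$, so $y_0$ has a simple zero $\kappa_*=u_n+o(1)$. At this parameter put
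$$\nu_*=\nu,\qquad\beta^*=\Gamma_n/\Gamma_{n+1}^*,\qquad w^*=G_n(-\beta^*).$$
By (4.2),
$$w^*-w_n=\Gamma_n\bigl(\Phi_{n-n_0}(-1)+O(n^{-0.9})\bigr).$$
The number $\Phi_k(-1)=T^{k+1}(2)-T^k(2)$ is real and lies in $[1/3,2]$. Since $n^{-0.9}S=o(M_n)$, it follows that $\operatorname{Re}(w^*-w_n)\asymp M_n$. Let $N=N_n$ be either of the two integers nearest to $\operatorname{Re}(w^*-w_n)/\log|\nu_*|$.

Restrict $\kappa$ to the disk $|\kappa-\kappa_*|<9|\nu_*|^{-N}$. By Cauchy's estimate, the quantities $\nu,d,q,\Gamma_n,w_n,\Lambda_n$, and the values of $G_n$ near $-1$, vary by at most $S^{-N/2}$ on this disk. In particular
$$\nu^Ny_0=\nu_*^N(\kappa-\kappa_*)(1+o(1)).$$
Hence $a=a_{n,N}$ maps a subdomain of the disk conformally onto $D(0,2)$. We now use $a$ as the parameter.

*Step 4: the next level.* Let $B=B_{n,N}$, and let $y_*$ solve $a+B(y_*)=0$. For $|a+\beta^*|<S^{-2/3}$ define
$$\Lambda_{n+1}=\Lambda_{n,N}-\log y_*,\qquad\sigma_{n+1}(y)=a+B(y_*(1+y)),\qquad k_{n+1}=(N+2)k_n.$$
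Then (T1) holds, $w_{n+1}=G_n(a)$, and by (2.1) both $y_*$ and $\beta_{n+1}$ are of the form $-a(1+O(1/S))$. Taylor's formula gives
$$\Lambda_{n+1}-w_{n+1}=c_*-G_n'(-\beta^*)(a+\beta^*)+o(1),$$
where $c_*$ is a constant and $|G_n'(-\beta^*)|\asymp S$.

Since $L_n=\operatorname{Re}w_n+O(1)$, the choice of $N$ gives $\operatorname{Re}c_*=O(\log S)$. Subtract a multiple of $2\pi i$ so that $|c_*|=O(\log S)$, and call the resulting function $\kappa_{n+1}$. By Rouché's theorem it maps a Jordan domain $\Omega_{n+1}$ conformally onto $D(u,r_*)$. On this domain $a+\beta^*=O(\log S/S)$. Therefore
$$\Gamma_{n+1}=\Gamma_n/\beta_{n+1}=\Gamma_{n+1}^*+O(\log S),$$
which gives (T2) and completes the inductive step.

*The first level.* Let $k$ be as in Theorem 2.1, and put $\psi_t=f_t^k\circ A_t$ and $w(t)=\psi_t(0)$. The function $w$ has a pole at $t=0$, and $1/\psi_t$ is univalent on a fixed disk about $0$. Hence
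$$\psi_t(y)=w-B(\gamma w^2y),$$
where $\gamma(t)$ is holomorphic and nonzero and $B$ is normalized and univalent on $D(0,c|w|)$.

The poles of $f_t$ are $p_m=p_0(t)+2\pi im$, and $f_t(p_m-z)=-2\Gamma(t)/z+O(1)$. Write $S=S_{n_0}$, and take $m=\lfloor e^{M_{n_0}}\rfloor$ and $\Lambda_{n_0-1}=p_m$. There is a parameter domain, tending to $0$ as $n_0\to\infty$, that $a=p_m-w$ maps conformally onto $\mathbb D$. On it $\gamma$, $\Gamma$ and $p_0$ vary by $O(1/m)$, and
$$f^{k+1}(\Lambda'-z)=p_m-a-B(e^z),\qquad\Lambda'=\log(\gamma w^2).$$

Put $\beta^*=\Gamma/\Gamma_{n_0}^*$, evaluated at $a=0$. For $|1+a/\beta^*|<S^{-2/3}$, define $y_*$, $\sigma_{n_0}$ and $\Lambda_{n_0}=\Lambda'-\log y_*$ as in Step 4, and let $k_{n_0}=k+2$. Then $\Lambda_{n_0}$ is constant up to $o(1)$, and its real part is $2M_{n_0}+O(\log S)$. Moreover,
$$w_{n_0}=f(p_m-a)=c_1+2\Gamma^*_{n_0}(1+a/\beta^*)+o(1),$$
where $c_1$ is a constant with real part $2M_{n_0}+O(1)$. Rouché's theorem now gives $\Omega_{n_0}$ and (T2) as in Step 4. ∎

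**Remark 4.3.** On $\Omega_{n+1}$ we have $|\kappa-\kappa_*|\asymp|\nu_*|^{-N}$, so the two choices of $N$ give domains with disjoint closures. Both lie in $\kappa_n^{-1}(D(u_n,r_*/2))$, so the nested domains shrink to points. We thus obtain a Cantor set of parameters with towers of infinite height. The parameter $a=0$ in Step 3 is a virtual cycle parameter in $\Omega_n$, so each point of the Cantor set is a limit of virtual cycle parameters.

## 5. The induced map

Fix a parameter in this Cantor set and write $f=f_t$. We have $L_{n+1}-L_n\asymp M_n$, so for large $n$,
$$c\,n^{1/4}S_n/\log n\le L_n\le Cn^{1/4}S_n. \tag{5.1}$$
The annulus $L_n\le\operatorname{Re}\zeta<L_{n+1}$ in $\mathcal C$ will be called *level $n$*. All statements below are for large $n$.

### 5.1. Definition

We call the points $\Lambda_n$ *chain nodes*, and the points $\Lambda_{n,j}$ with $0\le j<N_n$ *loop nodes*. The *zone* of a node $\Lambda$ is the annulus of points whose depth is closer to that of $\Lambda$ than to that of any other node. In it we use the coordinate $z=\Lambda-\zeta$, with $|\operatorname{Im}z|\le\pi$. Thus $|\operatorname{Re}z|\le\frac12\log S_n+O(1)$, and $\operatorname{Re}z$ decreases with depth.

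Each zone has a *cut*. It is the circle $\operatorname{Re}z=0$ for a chain node and the circle $\operatorname{Re}z=-X_0$ for a loop node, where $X_0$ is a large constant.

Between the cut of $\Lambda_{n,j}$ and the preceding cut, define $F=f^{(j+1)k_n}$; for $j=N_n$ we use the cut of $\Lambda_{n+1}$. If $j=0$, then $F$ is given by $G_n$. If $j\ge1$, then $|e^z|\le Ce^{-X_0}S_n$ on this annulus, so (4.4) and (2.1) apply. We read off three properties.

(F1) On the shallow side of its cut, the zone of $\Lambda_{n+1}$ is mapped by $z\mapsto E_{n+1}(z)$, and the zone of $\Lambda_{n,j}$ by $z\mapsto a_{n,j}+B_{n,j}(e^z)$. In both cases the image is written in the coordinate of $\Lambda_n$. Here $|F'|\asymp|e^z|$, and the depth changes by $O(M_n)$.

(F2) On the deep side of its cut, $F$ equals $G_n(z)$ in the zone of $\Lambda_n$, and $G_n(a_{n,j}+B_{n,j}(e^z))$ in the zone of $\Lambda_{n,j}$. Here $|F'|\ge cS_n^{1/2}$. The depth changes by $O(M_n+S_n\omega(z))$ in a chain zone and by $O(M_n+S_n|e^z|)$ in a loop zone.

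(F3) At distance $d$ from the cuts, $|F''/F'|\le C(1+d^{-2})$.

Now fix $n$, write $S=S_n$ and $M=M_n$, and consider points in levels $m$ with $|m-n|\le3$. Put
$$\ell=e^{(\log n)^{3/2}},\qquad\delta=\frac{\log\ell}{\log S}=(\log n)^{-1/2}.$$
A step of $F$ is *short* if it starts on the shallow side of a cut with $\operatorname{Re}z\le\log\ell$. Otherwise it is *long*. A short step lands within $2\ell$ of a chain node. A long step has $|F'|\ge c\ell$.

Let $\tau(\zeta)$ be the number of steps up to and including the first long one. We call $F^{\tau-1}(\zeta)$ the *exit point*, and we put
$$\Delta(\zeta)=\operatorname{Re}F^\tau(\zeta)-\operatorname{Re}\zeta.$$

Divide the orbit, up to the exit point, into runs. A short step from the zone of $\Lambda_m$ continues the current run if $|\operatorname{Im}E_m(z)|\le\pi$ and it lands in the zone of $\Lambda_{m-1}$. Every other short step starts a new run. A run in a loop zone has length zero.

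**Definition.** The point $\zeta$ is *regular* if:

1. its orbit has at most $5\log n$ runs;
2. each run has length less than $n^{2/5}$;
3. its exit point is not within $n^{-1/5}$ of a chain node;
4. up to the exit point, its orbit stays at distance at least $1/n$ from the cuts and from the circles $\operatorname{Re}z=\log\ell$.

As long as conditions 1 and 2 hold, there are at most $n^{0.41}$ steps. Hence all the levels $m$ that occur satisfy $S_m\sim S$. The maps $E_m$ are $\epsilon$-perturbations of $E$ with $\epsilon=C\log n/n$, and $r^2\epsilon=o(1)$ for every run. So Lemma 3.1 applies.

### 5.2. Density estimates

For a function $h\ge0$ supported in the levels under consideration, let $\|h\|$ be the sum over all zones of $\sup h$. Note that $\int h\,dA\le C\|h\|\log S$.

**Lemma 5.1.** *At regular points $|\Delta|\le Cn^{1/5}S$. Moreover, for $p=1$ and $p=3/2$,*
$$\int_{\rm irregular}h\,dA\le Cn^{-2/5}\|h\|,\qquad\int_{\rm regular}|\Delta/S|^p\,h\,dA\le C\|h\|.$$

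*Proof.* We follow an orbit only while conditions 1 and 2 hold. Push $h\,dA$ forward to the first point of the $j$-th run, and call the density $h_j$, so that $h_0=h$. Write $\|h_j\|=\alpha_j+\alpha_j'$, where $\alpha_j$ is the sum over chain zones and $\alpha'_j$ the sum over loop zones.

A step that starts a new run from a chain zone begins at a point with $\operatorname{Re}z\ge1$. By Lemma 3.1(b) and (3.3), the densities at such points have suprema whose sum is at most $(3+o(1))\alpha_j$. If the step lands at $w\in\mathbb C$, it multiplies the density by $(1+o(1))|1+w|^{-2}$.

We now sum over translates of $w$ by $2\pi i\mathbb Z$. In the chain zone only the terms with $|\operatorname{Im}w|>\pi$ occur, and by (3.4) the factor is at most $\frac14+o(1)$. In a loop zone at distance $x$ from the chain node, the factor is at most $C/x$. Similarly, a short step from a loop zone multiplies the density by at most $C/(1+x)$, at distance $x$ from the chain node.

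The loop zones that can be reached lie at distances comparable to $i\log S$, with $1\le i\le2\ell$. The sum of $1/x$ over them is at most $C\delta$. Therefore
$$\alpha_{j+1}\le(\tfrac34+o(1))\alpha_j+C_1\alpha_j',\qquad\alpha_{j+1}'\le C\delta(\alpha_j+\alpha_j').$$
Since $\delta\to0$, the quantity $\alpha_j+2C_1\alpha_j'$ is multiplied by at most $0.8$ from one $j$ to the next. Hence
$$\|h_j\|\le C(0.8)^j\|h\|. \tag{5.2}$$

We can now bound the mass on which each condition fails.

- For condition 1, (5.2) gives $O(\|h\|/n)$.
- For condition 2, Lemma 3.1(b) and the integral in (3.3) give $O(n^{-2/5}\|h\|)$.
- By Lemma 3.1(a), an exit point within $r$ of a chain node ends a run that began within $Cr$ of a chain node. Such points have mass $O(r^2\|h\|)$. Taking $r=n^{-1/5}$ handles condition 3.
- For condition 4, the derivative bound in Lemma 3.1(a), summed over the lengths of runs, gives $O(n^{2/5}n^{-1}\|h\|)$.

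For a regular point, the terms of order $M$ in (F1) and (F2) add up to at most $Cn^{0.41}M\le n^{-1/3}S$. Hence
$$|\Delta|\le CS(n^{-1/3}+\omega_*),$$
where $\omega_*$ is $0$, $|e^z|$ or $\omega(z)$, according as the exit point $z$ is on a shallow side, on the deep side of a loop zone, or on the deep side of a chain zone. Condition 3 gives $\omega_*\le Cn^{1/5}$.

Consider the density of exit points in the loop zones, and in the parts $|z|\ge4$ of the chain zones. By (5.2) and Lemma 3.1(c), its suprema have sum $O(\|h\|)$. On the parts $|z|\le4$ we use the bound $O(r^2\|h\|)$ above. Together these give $\int\omega_*^p\,h\,dA\le C\|h\|$ for $p=1$ and $p=3/2$. ∎

### 5.3. The drift

**Lemma 5.2.** *Uniformly over loop zones $Z$ in levels $n$ and $n+1$,*
$$\frac1S\int_{Z\cap\,\rm regular}\Delta\,dA\longrightarrow b\qquad\text{as } n\to\infty.$$

*Proof.* Fix $z\in\mathcal C$ with $\operatorname{Re}z\ne-X_0$, such that the $E$-orbit of $u+e^z$ enters $\mathcal C^-$ without meeting the imaginary axis. Almost every $z$ has these properties. Let $z_*$ be the entry point.

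Suppose $\operatorname{Re}z>-X_0$. By (F1), the orbit of the point of $Z$ with coordinate $z$ converges step by step to the orbit $u+e^z,\dots,z_*$. In particular the point is regular for large $n$. Its long step is given by some $G_m$, and $\operatorname{Re}w_m=L_m+O(1)$. So (4.2) gives
$$\Delta/S\to\operatorname{Re}(i\Phi(z_*))=-\Psi(u+e^z).$$
If $\operatorname{Re}z<-X_0$, the first step is long, and (F2) and (4.3) give the same limit.

Let $X>X_0$. Lemma 5.1, with $h=1_Z$ and $p=3/2$, gives uniform integrability. Hence the integral of $\Delta/S$ over the regular points with $|\operatorname{Re}z|\le X$ converges to that of $-\Psi(u+e^z)$ over this annulus.

It remains to bound the rest of $Z$. If $\operatorname{Re}z<-X$ or $\operatorname{Re}z>\log\ell$, the first step is long. By (F1) and (F2), these points contribute $O(e^{-X})+o(1)$.

Finally, one short step pushes area on $X<\operatorname{Re}z\le\log\ell$ forward to a density $h'$. At distance $x$ from the chain node, $h'\le C\min(e^{-X},1/x)$, so $\|h'\|\le C(e^{-X}+\delta)$. Images of regular points are regular, and the step changes $\Delta$ by $O(M)$. By Lemma 5.1, these points also contribute $O(e^{-X})+o(1)$. Now let $X\to\infty$. ∎

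Divide the deep part of $\mathcal C$ into consecutive annuli, called *cells*, so that a cell beginning in level $n$ has length $n$. For such a cell $Q$, let $\mathbb P$ be normalized area on $Q$. Let $Q'$ be the set of regular points of $Q$ at distance at least $1/n$ from $\partial Q$.

**Proposition 5.3.** *For large $n$,*
$$\mathbb P(Q\setminus Q')\le Cn^{-2/5},\qquad\int_{Q'}|\Delta|\,d\mathbb P\le\frac{CS}{\log S},\qquad\int_{Q'}\Delta\,d\mathbb P\ge\frac{cS}{\log S}.$$

*Proof.* We have $\|1_Q\|\asymp n/\log S$, so the first two bounds follow from Lemma 5.1. The cell contains $(1+o(1))n/\log S$ full loop zones, and it meets at most three other zones. By Lemma 5.2, each full loop zone contributes $(b+o(1))S$ to the area integral of $\Delta$. By Lemma 5.1, the other zones and the points near $\partial Q$ contribute $O(S)$. Since $b>0$, the third bound follows. ∎

Slit each cell along $\operatorname{Im}\zeta=\pi$, so that its interior becomes a rectangle.

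**Lemma 5.4.** *For $\zeta\in Q'$, the inverse branch of $F^\tau$ along the orbit extends to $D(F^\tau\zeta,4n)$. It maps this disk into $Q\cap D(\zeta,1)$, with derivative of modulus at most $1/2$ and distortion at most $1+1/n$. The function $\tau$ is constant on the image.*

*Proof.* A step within a run has $|F'|\ge1-\epsilon$. The at most $5\log n$ other short steps have $|F'|\ge c$, and the long step has $|F'|\ge c\ell$. So the derivative from any point of the orbit to $F^\tau\zeta$ has modulus at least $\ell n^{-C}$.

By condition 4 and (F3), each step is holomorphic with $|F''/F'|\le Cn^2$ on the disk of radius $1/(2n)$ about the corresponding orbit point. Pulling back $D(F^\tau\zeta,4n)$ one step at a time, we therefore get domains of diameter at most $n^C/\ell$. On each of them $F'$ is constant up to a factor $1+n^C/\ell$. There are fewer than $n$ steps, and $\ell$ grows faster than every power of $n$. Finally, the domains meet none of the circles in condition 4, so $\tau$ is constant. ∎

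Since $|\Delta|\le Cn^{1/5}S=o(nM)$, the cell containing $F^\tau\zeta$ has length at most $2n$. Its rectangle therefore lies in the disk of Lemma 5.4. We call the pullback of this rectangle a *piece* of $Q$. Two pieces are equal or disjoint, and the pieces cover $Q'$ up to a null set.

## 6. Proofs of the theorems

*Proof of Theorem 2.1.* By Remark 4.3, only the statement about density remains. Let $x_*$ be large, and put
$$V(x)=\frac{\log x_*}{\log x}.$$
For a cell $Q$ beginning at depth $x$, put $V(Q)=\min(1,V(x))$.

Let $K_0$ be the union of the cells beginning at depth at least $x_*$. Let $K_{m+1}$ be the set of points of $K_0$ that lie in a piece and are mapped into $K_m$ by $F^\tau$. These sets decrease. Let $p_m(Q)=\mathbb P(Q\setminus K_m)$. We claim that
$$p_m(Q)\le V(Q)\qquad\text{for all } m \text{ and } Q.$$

This is clear if $m=0$ or $x<x_*$. Assume it for $m$, and let $Q$ begin at depth $x\ge x_*$, in level $n$. The cell containing $F^\tau\zeta$ begins at depth $x+\Delta+O(n)$. By Lemma 5.4 and the inductive hypothesis,
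$$p_{m+1}(Q)\le2\,\mathbb P(Q\setminus Q')+\frac Cn+\int_{Q'}V\bigl(x+\Delta+O(n)\bigr)\,d\mathbb P.$$

By (5.1) and Lemma 5.1, $\Delta=o(x)$ on $Q'$. For $y=o(x)$ we have $V(x+y)=V(x)-|V'(x)|(y+o(|y|))$. Proposition 5.3 now gives
$$p_{m+1}(Q)\le V(x)+Cn^{-2/5}-c\,|V'(x)|\frac S{\log S}.$$
By (5.1) again,
$$|V'(x)|\frac S{\log S}\ge\frac{S}{x(\log x)^2\log S}\ge\frac{c}{n^{1/4}(\log n)^6}.$$
If $x_*$ is large, the negative term outweighs $Cn^{-2/5}$. This proves the claim.

Thus $K=\bigcap K_m$ covers a proportion at least $1-V(Q)$ of each cell, and $V(Q)\to0$ as the depth tends to infinity.

We finish by showing that $K\subset J(f)$. Every loop zone contains a prepole, namely the solution of $a_{n,j}+B_{n,j}(e^z)=0$. Hence each of the disks in Lemma 5.4 contains one. Given $\zeta\in K$, pull such a prepole back through the first $m$ applications of $F^\tau$. This gives a prepole within $2^{1-m}$ of $\zeta$, for every $m$. Therefore $\zeta\in J(f)$. ∎

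*Proof of the Main Area Theorem.* By the Common Boundary Theorem of [CJK], the given neighborhood contains a virtual cycle parameter, and all such parameters lie on $\partial\mathcal S$. In particular, the prepole relation is not persistent. After conjugating by $z\mapsto-z$ if necessary, we may assume that the prepole is $\lambda$.

Apply Theorem 2.1. The parameters it gives are limits of virtual cycle parameters, so they lie on $\partial\mathcal S$. Their Julia sets are nowhere dense because the origin is attracting. ∎

*Proof of the Universality Theorem.* We use the preprint [ABF]. Its model family $T_\alpha$ is the slice $\rho=1/8$ in other coordinates, and its Tandelbrot set $\mathcal T$ is the set where the free asymptotic value is not attracted to $0$. By the Main Area Theorem, there is $\alpha\in\partial\mathcal T$ for which $J(T_\alpha)$ has positive area.

Our hypotheses are those of [ABF, Theorem C], and they hold on every smaller disk about $0$. That theorem embeds $\partial\mathcal T$ in the activity locus. The embedding is obtained by constructing a family of tangent-like restrictions of iterates of $f_t$ and applying [ABF, Theorem E]. Consequently, at the parameter $t$ corresponding to $\alpha$, a restriction of an iterate of $f_t$ is quasiconformally conjugate to $T_\alpha$ near $J(T_\alpha)$.

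The conjugacy sends prepoles to prepoles, so it sends $J(T_\alpha)$ into $J(f_t)$. Quasiconformal maps preserve sets of positive area. ∎

## 7. Concluding Remarks

The construction suggests several further questions.

- Our combinatorics is unbounded, since $S_n\to\infty$. We used this to discard the irregular points at every step. Are there examples in this family with bounded combinatorics?
- The orbits in $K$ return infinitely often to a neighborhood of the asymptotic value. Is the action on $J(f_\lambda)$ ergodic with respect to area?
- What is the Hausdorff dimension of the set of parameters whose Julia sets have positive area?
- The tower is built on a pole. Can a recurrent asymptotic value produce area in the same way for entire functions?
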